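# A short proof of the Pignatelli–Polizzi theorem on surfaces with $p_g=q=2$ and $K^2=7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Pignatelli and Polizzi on surfaces with $p_g=q=2$, $K^2=7$ and Albanese map of degree 3. We treat these surfaces as free $\mathbb Z/3$-quotients of symmetric squares of genus 4 curves. The computation of their first-order deformations then reduces to the Künneth formula and one exact sequence of line bundles.

## Introduction

We work over $\mathbb C$. Let $\mathfrak M$ be the Gieseker moduli space of canonical models of surfaces of general type with $p_g=q=2$ and $K^2=7$.

Let $C$ be a smooth projective curve of genus 2, and let $c\colon X\to C$ be a connected étale Galois cover with group $\langle\tau\rangle\cong\mathbb Z/3$. Then $X$ has genus 4. Put
$$Y=\operatorname{Sym}^2X,\qquad S=Y/\langle\tau\rangle .$$
Every $\tau$-orbit in $X$ has three points, so no effective divisor of degree 2 is $\tau$-invariant. Hence **$\tau$ acts freely on $Y$**, and $S$ is a smooth projective surface.

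**Theorem** (Pignatelli–Polizzi). *For every such cover the following hold.*

1. *$S$ is a minimal surface of general type with $p_g=q=2$ and $K_S^2=7$, and $K_S$ is ample.*
2. *The Albanese map $\alpha\colon S\to A$ is a generically finite triple cover of a principally polarized abelian surface $(A,\Theta)$. It is simply branched over a curve $D_A$ numerically equivalent to $4\Theta$, which has an ordinary sextuple point and no other singularities.*

*Moreover:*

3. *The classes of all these surfaces form a 3-dimensional, irreducible, Zariski open, normal and generically smooth subset $\mathcal M\subset\mathfrak M$.*

### Previous work

Cancian and Frapporti [CF] found these surfaces by a computer search, as quotients $(X\times X)/(\mathbb Z/6)$. The theorem is the main result of [PP]. Pignatelli [Pi] later described the Albanese map of general mixed quotients, and Polizzi [Po] studied covers of $\operatorname{Sym}^2C$ branched over the diagonal. The only proof of part 3 that I know of is the original one.

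That proof passes from $X\times X$ to $S$ through the ramified double cover $(X\times X)/\langle(\tau,\tau)\rangle\to S$. Its main step is the equality $h^1(T_S)=3$ [PP, 2.2–2.6]. This step uses:

- a comparison of the normal sheaves of $S\to\operatorname{Sym}^2C$ and of $\alpha$;
- a lemma of Rollenske on the normal sheaf of a branched cover;
- the rank of $H^1(T_S)\to H^1(T_A)$;
- a local analysis and a Tor computation on the reducible critical curve of $\alpha$.

### What is new

The theorem and the surfaces are those of [PP]; the proof is new. We take the two quotients in the opposite order, so that the last one is étale. All four ingredients above are then replaced by the single exact sequence of §3. Its only non-formal input is that the cube of a certain 1-form is not a cubic polynomial in two others (Lemma 1). The same fact gives the irreducibility of $\mathcal M$.

The remaining steps also become shorter. We need neither the auxiliary group of order 18, nor the curves on $S$ and their intersection numbers, nor the classification of surfaces with $p_g=q\ge3$, nor divisor relations on $\operatorname{Sym}^2C$.

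Three ideas are borrowed. Lemma 2 is the classical description of $\Omega^1_Y$ as a secant bundle (cf. [Ma]). Proposition 3 is an equivariant instance of Kempf's comparison between the deformations of a curve and of its symmetric products ([Ke], extended in [Fa]). The equations (3) appear in [PP]. All three are proved below, and no result of the papers cited so far is assumed.

Besides textbook facts about curves, Jacobians and surfaces, we use the following foundational result of Kuranishi and Gieseker ([Ku], [Gi]; see [Ca]).

> **(KG)** $\mathfrak M$ is a quasi-projective coarse moduli scheme. Let $[S]\in\mathfrak M$ with $S$ smooth. Every small deformation of $S$ is a pullback of the Kuranishi family, whose base $\operatorname{Def}(S)$ is a germ of analytic subspace of $(H^1(T_S),0)$. The group $\operatorname{Aut}(S)$ is finite, and the germ of $\mathfrak M$ at $[S]$ is $\operatorname{Def}(S)/\operatorname{Aut}(S)$.

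We write $\omega$ for canonical bundles and $V^\tau$ for the $\tau$-invariant part of $V$.

## 1. The curve

The curve $X$ is not hyperelliptic, since otherwise $\tau$ would act freely on its ten Weierstrass points.

We have $c_*\omega_X=\omega_C\otimes(\mathcal O_C\oplus\eta\oplus\eta^2)$, where $\eta\in\operatorname{Pic}^0(C)$ has order 3. By Riemann–Roch, $H^0(\omega_X)$ therefore has a basis of $\tau$-eigenvectors
$$x_0,\ x_1,\ u,\ v\qquad\text{with eigenvalues}\qquad 1,\ 1,\ \zeta,\ \zeta^2,$$
where $\zeta=e^{2\pi i/3}$. Let $R_d$ be the space of forms of degree $d$ in $x_0,x_1$. It has dimension $d+1$.

**Lemma 1.** *We have $H^0(\omega_X^2)^\tau=R_2$ and $H^0(\omega_X^3)^\tau=R_3\oplus\mathbb Cu^3=R_3\oplus\mathbb Cv^3$.*

*Proof.* The space $H^0(\omega_X^d)^\tau=H^0(\omega_C^d)$ has dimension 3 for $d=2$ and dimension 5 for $d=3$. So it suffices to show that $u^3,v^3\notin R_3$.

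Suppose $u^3=\prod \ell_i^{m_i}$, where the $\ell_i\in R_1$ are pairwise non-proportional and $\sum m_i=3$. No two of the $\ell_i$ have a common zero, because $|K_C|$ has no base points. Each zero of $\ell_i$ has order 1 or 2, because $\deg K_C=2$ and $c$ is étale. Comparing orders of vanishing gives $3\mid m_i$ for every $i$. Hence $u^3=\ell^3$ for some $\ell\in R_1$, so $u\in R_1$, a contradiction. The same argument applies to $v$. ∎

## 2. The invariants: proof of part 1

Let $p\colon X\times X\to Y$ be the quotient map. It is a double cover ramified along the diagonal $\Delta$, so pullback of 2-forms gives
$$p^*\omega_Y=(\omega_X\boxtimes\omega_X)(-\Delta).\tag{1}$$

**Lemma 2.** *Summing over the two sheets of $p$ gives a $\tau$-equivariant isomorphism $p_*\mathrm{pr}_1^*\omega_X\cong\Omega^1_Y$.*

*Proof.* Away from $p(\Delta)$, the surface $Y$ is locally a product of two disjoint discs in $X$, with coordinates $z_1,z_2$. The two sheets contribute $dz_1$ and $dz_2$, so the map is an isomorphism there.

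Near a point of $\Delta$, let $z_1,z_2$ be the same local coordinate on the two factors. Then $w_1=z_1+z_2$ and $w_2=(z_1^2+z_2^2)/2$ are coordinates on $Y$, and $1,z_1$ is an $\mathcal O_Y$-basis of $p_*\mathcal O_{X\times X}$. The map sends the basis $dz_1,\ z_1dz_1$ of $p_*\mathrm{pr}_1^*\omega_X$ to the basis $dw_1,\ dw_2$ of $\Omega^1_Y$. So it extends to an isomorphism across $p(\Delta)$. It is canonical, hence equivariant. ∎

Since $Y\to S$ is étale, Lemma 2 gives $H^0(\Omega^1_S)=H^0(\Omega_Y^1)^\tau=H^0(\omega_X)^\tau$. Thus $q(S)=2$. By (1), and by additivity of the topological Euler number $e$,
$$6K_S^2=(K_{X\times X}-\Delta)^2=72-2\cdot12-6=42,$$
$$6e(S)=2e(Y)=e(X\times X)+e(\Delta)=36-6=30 .$$
So $K_S^2=7$, and Noether's formula gives $\chi(\mathcal O_S)=(7+5)/12=1$. Hence $p_g(S)=2$.

As $X$ is not hyperelliptic, the Abel–Jacobi map $Y\to J(X)$ is injective, so $Y$ contains no rational curve. Neither does $S$, because any map $\mathbb P^1\to S$ lifts to the étale cover $Y$. Thus $S$ is minimal. It is of general type because $p_g>0$ and $K_S^2>0$. Finally, $K_S$ is ample because $S$ has no $(-2)$-curves. ∎

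## 3. First-order deformations

**Proposition 3.** *We have $H^1(T_S)^*\cong H^0(\omega_C^2)$. In particular, $h^1(T_S)=3$.*

*Proof.* Put $L=\omega_X^2\boxtimes\omega_X$. Lemma 2, formula (1) and the projection formula give an equivariant isomorphism $\Omega^1_Y\otimes\omega_Y\cong p_*(L(-\Delta))$. By Serre duality, and because $Y\to S$ is étale and $p$ is finite,
$$H^1(T_S)^*=H^1(\Omega^1_S\otimes\omega_S)=H^1(\Omega^1_Y\otimes\omega_Y)^\tau=H^1(X\times X,L(-\Delta))^\tau .$$

Now restrict $L$ to the diagonal:
$$0\to L(-\Delta)\to L\to L|_\Delta=\omega_X^3\to0 .$$
We have $H^1(\omega_X^2)=H^1(\omega_X^3)=0$, and $\tau$ acts trivially on $H^1(\omega_X)=\mathbb C$. So the Künneth formula gives $H^1(L)=H^0(\omega_X^2)$ equivariantly. The invariant part of the long exact sequence is therefore
$$\bigl(H^0(\omega_X^2)\otimes H^0(\omega_X)\bigr)^\tau\xrightarrow{\ \mu\ }H^0(\omega_X^3)^\tau\to H^1(T_S)^*\to H^0(\omega_X^2)^\tau\to0,\tag{2}$$
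where $\mu$ is multiplication.

By Lemma 1, the images of the invariant tensors $x_ix_j\otimes x_k$ and $u^2\otimes u$ span $H^0(\omega_X^3)^\tau$. So $\mu$ is surjective, and (2) gives $H^1(T_S)^*\cong H^0(\omega_X^2)^\tau=H^0(\omega_C^2)$. ∎

## 4. The Albanese map: proof of part 2

Let $A=J(C)$. Fix a Weierstrass point $a_0\in C$, and embed $C$ in $A$ by $j(a)=[a-a_0]$. Then $\Theta=j(C)$ is a principal polarization. By Riemann–Roch, the map
$$\pi\colon\operatorname{Sym}^2C\to A,\qquad a+b\mapsto j(a)+j(b)=[a+b-K_C],$$
is an isomorphism over $A\setminus\{0\}$. The $\tau$-invariant map $\operatorname{Sym}^2c\colon Y\to\operatorname{Sym}^2C$ induces $\beta\colon S\to\operatorname{Sym}^2C$. Put $\alpha=\pi\circ\beta$.

**Degree and branching.** The fibre of $\operatorname{Sym}^2c$ over $a+b$ has nine points if $a\neq b$, and six points if $a=b$. Since $\tau$ acts freely, the fibre of $\beta$ has three points in the first case and two in the second. So $\beta$ is a finite triple cover, simply branched exactly over the diagonal. Hence $\alpha$ is a generically finite triple cover, simply branched over
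$$D_A=[2](\Theta),$$
where $[2]\colon A\to A$ is multiplication by 2.

**$\alpha$ is the Albanese map.** Since $\alpha$ is surjective and $q(S)=2$, it factors as the Albanese map followed by an isogeny $\operatorname{Alb}(S)\to A$. The two degrees have product 3. The first is not 1, because $S$ is of general type. So the isogeny is an isomorphism.

**The branch curve.** The map $\nu=[2]\circ j\colon C\to A$ has image $D_A$. Its differential is nowhere zero, because $[2]$ is étale. For $a\ne b$, the equality $\nu(a)=\nu(b)$ means $2a\sim2b$. This holds exactly when $a$ and $b$ are both Weierstrass points, and then $\nu(a)=0$. Thus $D_A$ is smooth away from $0$ and has six smooth branches at $0$.

The tangent direction of $j$ at $a$, and hence that of $\nu$, is the image of $a$ under the canonical map $C\to\mathbb P(T_0A)=\mathbb P^1$. The six Weierstrass points have distinct images, so $0$ is an ordinary sextuple point.

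Since $\nu$ is birational onto its image, $D_A=[2]_*\Theta$. For every divisor $F$ on $A$ we get
$$D_A\cdot F=\Theta\cdot[2]^*F=4\,\Theta\cdot F .$$
So $D_A$ is numerically equivalent to $4\Theta$. ∎

In particular **$S$ determines $C$**, as the normalization of the branch curve of its Albanese map.

## 5. Moduli: proof of part 3

The construction of $S$ works in algebraic and in analytic families. Indeed, the relative symmetric square of a smooth family of curves is smooth over the base, and so is its quotient by a free fibrewise action.

**Local structure.** Let $S$ come from $X\to C$. Let $(C_t)_{t\in B}$ be the Kuranishi family of $C=C_0$, over a ball $B\subset\mathbb C^3$ so small that $C_t\not\cong C$ for $t\ne0$. This family is topologically trivial, so $X\to C$ extends to an étale $\mathbb Z/3$-cover of its total space. We obtain a deformation $(S_t)_{t\in B}$ of $S$ with all $[S_t]\in\mathcal M$.

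By (KG) and Proposition 3, after shrinking $B$ this deformation is induced by a holomorphic map
$$\varphi\colon(B,0)\to\operatorname{Def}(S)\subset(\mathbb C^3,0).$$
If $\varphi(t)=0$, then $S_t\cong S$, hence $C_t\cong C$, hence $t=0$. A holomorphic germ $(\mathbb C^3,0)\to(\mathbb C^3,0)$ with an isolated zero is open. So $\varphi(B)$ contains a neighbourhood of $0$ in $\mathbb C^3$.

It follows that the equations of $\operatorname{Def}(S)$ vanish identically, so $\operatorname{Def}(S)=(\mathbb C^3,0)$, and that every small deformation of $S$ is some $S_t$. By (KG), $\mathcal M$ contains a neighbourhood of $[S]$ in $\mathfrak M$ which is the quotient of a smooth threefold by a finite group. Thus $\mathcal M$ is open in the classical topology, 3-dimensional and normal. In particular it is generically smooth.

**Irreducibility and Zariski openness.** By Lemma 1, we have $uv\in R_2$ and $u^3+\lambda v^3\in R_3$ for some $\lambda\neq0$. After rescaling $v$, the canonical curve $X\subset\mathbb P^3$ therefore satisfies equations
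$$uv=r(x_0,x_1),\qquad u^3+v^3=s(x_0,x_1),\tag{3}$$
where $r$ and $s$ are forms of degrees 2 and 3. The quadric is irreducible, because $X$ lies in no plane. It is not contained in the cubic, as the point $(0:0:1:0)$ shows. Since $\deg X=6$, Bézout's theorem shows that $X$ is the complete intersection (3).

Let $U\subset\mathbb C^7$ be the Zariski open set of pairs $(r,s)$ for which (3) defines a smooth curve on which $\operatorname{diag}(1,1,\zeta,\zeta^2)$ acts freely. Each such curve is connected of genus 4, so its quotient has genus 2. Our construction thus gives a morphism $U\to\mathfrak M$, and by the previous paragraph its image is exactly $\mathcal M$.

Hence $\mathcal M$ is irreducible, and it is constructible by Chevalley's theorem. A constructible set that is open in the classical topology is Zariski open. This completes the proof of the theorem. ∎
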